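\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Sharp small order asymptotics of $s$-harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_s$ be $s$-harmonic in a bounded open set $\Omega\subset\R^N$ and equal to a fixed bounded function $g$ outside. For $C^2$ sets, Jarohs, Sen and Weth gave sufficient conditions on $g$ for convergence and for a first order expansion as $s\to0^+$. We find necessary and sufficient conditions, valid in every bounded open set. Beyond the first order, the geometry matters. For each $\Omega$ we determine the critical order of the expansion in $L^2(\Omega)$, and we characterize geometrically the sets whose Poisson operator is a convergent power series in $s$. In Lipschitz sets, $u_s$ is real analytic in $s\in(0,1)$, and it is analytic at $s=0$ exactly when one scalar average of $g$ is.
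\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

For $s\in(0,1)$ and $N\ge1$, the fractional Laplacian is the operator with symbol $|\xi|^{2s}$, that is,
\[
(-\Delta)^s\varphi(x)=c_{N,s}\,\mathrm{P.V.}\!\int_{\R^N}\frac{\varphi(x)-\varphi(y)}{|x-y|^{N+2s}}\,dy,
\qquad c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)}.
\]
Its derivative at $s=0$ is the logarithmic Laplacian $L_\Delta$ of Chen and Weth \cite{CW}, which has symbol $2\log|\xi|$. We are interested in the behavior near $s=0$ of the solutions of
\begin{equation}\label{P}
(-\Delta)^su_s=0\quad\text{in }\Omega,\qquad u_s=g\quad\text{a.e. in }\Omega^c:=\R^N\setminus\Omega .
\end{equation}
Throughout, $\Omega$ is a nonempty bounded open set and $g\in L^\infty(\Omega^c)$. The equation means that $\int_{\R^N}u_s(-\Delta)^s\varphi=0$ for all $\varphi\in C_c^\infty(\Omega)$. In rough sets, bounded solutions need not be unique. We therefore call $(u_s)_{0<s<1}$ a \emph{solution family} for $g$ if it is bounded in $L^\infty(\R^N)$ and each $u_s$ solves \eqref{P}. Such families always exist, see Lemma~\ref{exist}.

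Fix $R\ge1$ with $\Omega\subset B_{R/2}$. Let $\tilde g(r)$ be the mean of $g$ over $\partial B_r$, let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, and put $c_N=\pi^{-N/2}\Gamma(\frac N2)=2/|\partial B_1|$. Following \cite{JSW20}, we say that $f_s\to f$ \emph{almost uniformly} if $\|\delta^\eps(f_s-f)\|_{L^\infty(\Omega)}\to0$ for each $\eps>0$.

Our starting point is a theorem of Jarohs, Sen and Weth \cite[Theorem 1.3]{JSW26}. They assume that $N\ge2$, that $\partial\Omega$ is of class $C^2$ and that $\tilde g(r)\to c$ as $r\to\infty$, and they show that $u_s\to c$ almost uniformly. If moreover
\begin{equation}\label{old}
\int_R^\infty|\tilde g(r)-c|\,\frac{dr}r<\infty,
\end{equation}
they obtain a first order expansion in terms of $L_\Delta$. They also construct a datum for which $u_s$ has no limit. Three questions remain.
\begin{description}
\item[Question 1] Exactly which data give a limit, or a derivative, at $s=0$? Is any regularity of $\Omega$ needed?
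\item[Question 2] How far can the expansion be continued?
\item[Question 3] When does it converge?
\end{description}
In all three answers, the condition on $g$ involves only the scalar average
\[
a_g(s):=2sR^{2s}\int_R^\infty\frac{\tilde g(r)}{r^{1+2s}}\,dr .
\]
We begin with Question 1, where no assumption on $\Omega$ is required.

\begin{theorem}\label{T1}
Let $(u_s)$ be a solution family for $g$. Then
\begin{equation}\label{flat}
|u_s(x)-a_g(s)|\le Cs\,(1+|\log\delta(x)|)\qquad\text{for }x\in\Omega,\ 0<s\le\tfrac12 .
\end{equation}
\begin{enumerate}
\item[(i)] For $c\in\R$, we have $u_s(x)\to c$ at some point $x\in\Omega$ if and only if
\begin{equation}\label{logmean}
\lim_{r\to\infty}\frac1{\log r}\int_R^r\tilde g(t)\,\frac{dt}t=c .
\end{equation}
In this case $u_s\to c$ almost uniformly.
\item[(ii)] Assume \eqref{logmean}. Then $(u_s(x)-c)/s$ has a finite limit at some point $x\in\Omega$ if and only if
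\begin{equation}\label{abel}
\lim_{\eps\to0^+}\int_R^\infty\frac{\tilde g(r)-c}{r^{1+\eps}}\,dr\quad\text{exists in }\R .
\end{equation}
In this case $(u_s-c)/s$ converges almost uniformly to
\[
L_g(x):=c_N\lim_{\eps\to0^+}\int_{\Omega^c}\frac{g(y)-c}{|x-y|^{N+\eps}}\,dy .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) If $\tilde g-c$ has one sign near infinity, then \eqref{abel} is equivalent to \eqref{old}. In general it is weaker. For $g(y)=\sin\log|y|$, the function $\tilde g$ has no limit, but $a_g(s)=\operatorname{Im}\frac{2sR^i}{2s-i}$ is analytic at $0$.

(ii) Up to normalization, $\lim_{s\to0}a_g(s)$ is the mass at infinity known from fractional perimeters and seminorms \cite{DFPV,DFP}. For perimeters, De Luca, Palatucci, Piccinini and Ponsiglione \cite{DPPP} subtract the tail at finite $s$, as we do, and use an analogue of \eqref{abel}. Karamata's theorem, which leads to \eqref{logmean}, was applied to the Maz'ya--Shaposhnikova limit in \cite{GYZ}.
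\end{remark}

The answer to Question 2 depends on how well $1_\Omega$ can be approximated by test functions.

\begin{definition}
A function of $s$ with values in a Banach space has a \emph{$\beta$-expansion} if it equals a polynomial in $s$ plus $O(s^\beta)$ as $s\to0^+$. We let $\beta(\Omega)\in[0,\infty]$ be the supremum of all $\beta\ge0$ for which there are $\psi_s\in C_c^\infty(\Omega)$ with
\begin{equation}\label{index}
\|\psi_s\|_{H^s(\R^N)}=O(1),\qquad \|1_\Omega-\psi_s\|_{L^2(\R^N)}=O(s^\beta)\qquad\text{as }s\to0^+ .
\end{equation}
\end{definition}

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] Let $0<\beta<\beta(\Omega)$. A solution family for $g$ has a $\beta$-expansion in $L^2(\Omega)$ if and only if $a_g$ has a $\beta$-expansion.
\item[(ii)] Let $\beta>\beta(\Omega)$. Then some $g\in C_c^\infty(\R^N)$ with $a_g\equiv0$ has a solution family with no $\beta$-expansion in $L^2(\Omega)$.
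\item[(iii)] Let $\beta(\Omega)=\infty$, let $k\ge0$ be an integer and let $(u_s)$ be a solution family for $g$. Then $u_s(x)$ is a polynomial plus $o(s^k)$ at some point $x\in\Omega$ if and only if $a_g(s)$ is. In this case there are functions $v_j$ with
\[
s^{-k}\Bigl(u_s-\sum_{j=0}^ks^jv_j\Bigr)\to0\qquad\text{almost uniformly.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) We show in Lemma~\ref{geom} that
\begin{equation}\label{betalog}
\beta(\Omega)\ge\frac12\sup\Bigl\{\alpha\ge0:\int_\Omega|\log\delta|^\alpha\,dx<\infty\Bigr\}.
\end{equation}
Thus $\beta(\Omega)=\infty$ whenever $\partial\Omega$ has upper Minkowski dimension less than $N$. Equality holds in \eqref{betalog} if, for some $\kappa>0$,
\begin{equation}\label{thick}
|B_r(x)\setminus\Omega|\ge\kappa r^N\qquad\text{for all }x\in\partial\Omega,\ r>0 .
\end{equation}

(ii) If $\beta(\Omega)=\infty$ and $g\in L^2\cap L^\infty$, the expansion holds in $L^2(\R^N)$ by Proposition~\ref{regexp}. Here $v_0=1_{\Omega^c}g$, and $v_k=0$ on $\Omega^c$ for $k\ge1$. Comparing powers of $s$ in $\int u_s(-\Delta)^s\varphi=0$ gives
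\[
v_k=-\sum_{m=1}^k\frac1{m!}L_\Delta^mv_{k-m}\qquad\text{in }\mathcal D'(\Omega).
\]
The powers $L_\Delta^m$ were studied by Chen \cite{Ch}.
\end{remark}

We turn to Question 3. Let $D_\rho=\{z\in\mathbb C:|z|<\rho\}$, and let $\tH^\sigma(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^\sigma(\R^N)$. Let $Z$ be the set of points of $\Omega^c$ at which $\Omega$ has Lebesgue density one. A function is \emph{analytic at $0$} if it agrees with a convergent power series for small $s>0$.

\begin{theorem}\label{T3}
The following properties of $\Omega$ are equivalent.
\begin{enumerate}
\item[(a)] There are $\rho\in(0,1)$ and a holomorphic map $\mathbb P:D_\rho\to\mathcal L(L^2(\Omega^c),L^2(\R^N))$ such that $u_s=\mathbb P(s)g$ for $0<s<\rho$ and every solution family with $g\in L^2\cap L^\infty$.
\item[(b)] $1_\Omega H^\sigma(\R^N)\subset\tH^\sigma(\Omega)$ for some $\sigma\in(0,\frac12)$.
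\item[(c)] $Z$ has Hausdorff dimension less than $N$, and there are $C,\theta>0$ with
\begin{equation}\label{morrey}
\bigl|B_r(x)\cap\bigl(\Omega\,\triangle\,(\Omega+h)\bigr)\bigr|\le Cr^N(|h|/r)^\theta\qquad\text{for }x\in\R^N,\ 0<|h|\le r .
\end{equation}
\end{enumerate}
Suppose that they hold, and let $(u_s)$ be a solution family for $g\in L^\infty(\Omega^c)$. Then $u_s(x)$ is analytic at $0$ for some $x\in\Omega$ if and only if $a_g$ is. In this case $u_s=\sum_{j\ge0}s^jv_j$ in $\Omega$ for small $s$, and $\sum_js^j\|\delta^\eps v_j\|_{L^\infty(\Omega)}$ has a positive radius of convergence for every $\eps>0$.
\end{theorem}

\begin{remark}
(i) The set $\Omega\triangle(\Omega+h)$ lies within distance $|h|$ of $\partial\Omega$. Hence (c) holds whenever $\partial\Omega$ has Assouad dimension less than $N$, for instance for Lipschitz sets and the Koch snowflake. Characteristic functions as multipliers are a classical subject \cite{St,Si}, and the step from (c) to (b) uses standard arguments from that theory. The new point is the equivalence with (a).

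(ii) The necessity statements for $\Omega$ in Theorems~\ref{T2} and~\ref{T3} refer to the $L^2$ norm and the operator norm, respectively. We do not claim them for expansions at a single point, and we do not decide the endpoint $\beta=\beta(\Omega)$.
\end{remark}

For positive $s$, \cite[Theorem 1.7]{JSW26} states that $s\mapsto u_s$ is of class $C^1$ on $(0,\frac\alpha2)$, and computes the derivative, if $\Omega$ is $C^2$ and $g$ is $C^\alpha$ near $\overline\Omega$ with $\alpha\le1$. The problem with a source term and zero exterior data is treated in \cite{BG,JSW20,JSW25}. Our approach gives analyticity on the whole interval for all bounded data.

\begin{theorem}\label{T4}
Assume \eqref{thick}. Then \eqref{P} has a unique bounded solution for each $s$, and the map $(0,1)\to L^\infty(\Omega)$, $s\mapsto u_s$, is real analytic.
\end{theorem}

In particular, if $\Omega$ is Lipschitz and $\tilde g(r)=c+O(r^{-\eps})$ for some $\eps>0$, then $s\mapsto u_s(x)$ is real analytic on $[0,1)$ for every $x\in\Omega$. Our last result separates the classes of sets above. It also shows that Theorem~\ref{T1} has no second order analogue, even pointwise.

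\begin{theorem}\label{T5}
In every dimension, each of the following occurs for some $\Omega$ satisfying \eqref{thick}.
\begin{enumerate}
\item[(i)] $\beta(\Omega)$ is any prescribed number in $(0,\infty)$.
\item[(ii)] $\beta(\Omega)=\infty$, but the properties in Theorem~\ref{T3} fail.
\item[(iii)] For $g=1_{B_R\setminus\Omega}$, we have $s^{-2}(u_s(x)-sL_g(x))\to+\infty$ at every $x\in\Omega$.
\end{enumerate}
\end{theorem}

We use no estimates for the Green or Poisson kernel of $\Omega$. The main tool is the identity
\[
\bigl(I-\phi+(-\Delta)^{-s}\phi\,(-\Delta)^s\bigr)u_s=(1-\phi)u_s
\]
for suitable multipliers $\phi$ vanishing outside $\Omega$. The operator on the left is holomorphic in $s$ and equals $I$ at $s=0$. Taking $\phi=1_\Omega$ leads to Theorem~\ref{T3}, and approximating $1_\Omega$ leads to Theorem~\ref{T2}.

Section~\ref{S2} contains the background material, and Section~\ref{S3} the proof of Theorem~\ref{T1}. In Section~\ref{S4} we separate the far field and justify the identity above. Theorems~\ref{T2}, \ref{T3}, \ref{T4} and~\ref{T5} are proved in Sections~\ref{S5}--\ref{S8}, in this order. An approximation lemma is deferred to the appendix.

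\section{Preliminaries}\label{S2}

We write $\chi=1_\Omega$, $\ell=1+|\log\delta|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^N)}$. The Schwartz class is denoted by $\cS$. We fix $\zeta\in C_c^\infty(B_{3R/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{R/2}$. Data are real, and spaces are complexified when holomorphic maps are considered. Constants $C$ may depend on $\Omega$, $R$, fixed exponents and the family at hand, but not on $s$, $z$ or $x$.

\subsection{Function spaces}
Let $\cE_s$ be the bilinear form associated with
\[
[v]_s^2:=\int|\xi|^{2s}|\hat v|^2\,d\xi=\frac{c_{N,s}}2\iint\frac{|v(x)-v(y)|^2}{|x-y|^{N+2s}}\,dx\,dy .
\]
On $\tH^s(\Omega)$, $[\,\cdot\,]_s$ is an equivalent norm. This space is invariant under multiplication by $\cS$, and it contains the Lipschitz functions with compact support in $\Omega$. With $d_hv=v(\cdot-h)-v$, the two expressions for the seminorm give
\begin{equation}\label{diff}
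\|d_hv\|_2\le2|h|^s[v]_s,\qquad
\|v\|_{H^\sigma}^2\le C_\sigma\Bigl(\|v\|_2^2+\sum_{j\ge0}4^{j\sigma}\sup_{|h|\le2^{-j}}\|d_hv\|_2^2\Bigr).
\end{equation}

Let $0<\sigma<\frac12$ and $f\in\cS$, and define $f_0$ by $\hat f_0=1_{B_1}\hat f$. By the Cauchy--Schwarz inequality, $\|f_0\|_\infty+\|\nabla f_0\|_\infty\le C[f]_\sigma$. Hence $f^\sharp:=\zeta f_0+(f-f_0)$ satisfies
\begin{equation}\label{sharp}
f^\sharp=f\ \text{ in }\Omega,\qquad\|f^\sharp\|_{H^\sigma}\le C[f]_\sigma,
\end{equation}
where $C$ is independent of $\sigma$ for $\sigma\le\frac14$.

We need the following facts on the Bessel capacity $C_{\sigma,2}$, see \cite[Section 5.1, Theorems 6.2.1 and 10.1.1]{AH}.

\begin{lemma}\label{cap}
Let $0<\sigma<\frac12$ and $v\in H^\sigma(\R^N)$. Outside a set of capacity zero, every point is a Lebesgue point of $v$. We have $v\in\tH^\sigma(\Omega)$ if and only if the Lebesgue values of $v$ vanish on $\Omega^c$ outside a set of capacity zero. Sets of capacity zero have Hausdorff dimension at most $N-2\sigma$, and sets of dimension less than $N-2\sigma$ have capacity zero.
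\end{lemma}

The Lebesgue values of $\chi$ are $0$ or $1$. Therefore, if $\chi\in H^\sigma(\R^N)$, then
\begin{equation}\label{capZ}
\chi\in\tH^\sigma(\Omega)\iff C_{\sigma,2}(Z)=0 .
\end{equation}

\subsection{Solutions and the mean value formula}
For $f\in C_c^\infty(\R^N)$, let $E_sf$ be the minimizer of $v\mapsto[f-v]_s$ on $\tH^s(\Omega)$. By orthogonality, $f-E_sf$ is $s$-harmonic in $\Omega$ and $[E_sf]_s\le[f]_s$.

\begin{lemma}\label{exist}
We have $\|f-E_sf\|_\infty\le\|f\|_\infty$. For every $g\in L^\infty(\Omega^c)$, problem \eqref{P} has a solution with $\|u_s\|_\infty\le\|g\|_{L^\infty(\Omega^c)}$.
\end{lemma}

\begin{proof}
Let $v_n\in C_c^\infty(\Omega)$ be a minimizing sequence, and let $\Theta$ be the truncation at $\pm\|f\|_\infty$. The functions $f-\Theta(f-v_n)$ are Lipschitz with compact support in $\Omega$. They again form a minimizing sequence, so they converge to $E_sf$. This gives the first claim.

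For the second, choose $f_n\in C_c^\infty(\R^N)$ with $|f_n|\le\|g\|_{L^\infty(\Omega^c)}$ and $f_n\to g$ a.e. in $\Omega^c$. Since $(-\Delta)^s\varphi\in L^1$ for test functions $\varphi$, any weak-$*$ limit point of $f_n-E_sf_n$ is a solution.
\end{proof}

For $z\in\mathbb C$ and $x\in\Omega$, put $\gamma_z=c_N\frac{\sin\pi z}\pi$ and
\[
p_z(y)=\frac{\gamma_z1_{\{|y|>1\}}}{(|y|^2-1)^z|y|^N},\qquad
p_z^x(y)=r_x^{-N}p_z\Bigl(\frac{y-x}{r_x}\Bigr),\qquad r_x=\frac{\delta(x)}2 .
\]
For $s\in(0,1)$, $p_s$ is a probability density. A bounded function $u$ that is $s$-harmonic in $\Omega$ has a continuous representative there, which we always use, and
\begin{equation}\label{mv}
u(x)=\int_{\R^N}p_s^x(y)u(y)\,dy\qquad\text{for }x\in\Omega .
\end{equation}
This follows by applying the Poisson formula for balls (see \cite[Chapter I.6]{La} and \cite{Bu}) to mollifications of $u$.

The map $z\mapsto p_z$ is holomorphic with values in $L^1$ for $0<\operatorname{Re}z<1$, and with values in $L^2$ for $|z|<\frac14$. Since $p_0=0$, scaling gives
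\begin{equation}\label{pL2}
\|p_z^x\|_2\le C|z|\,\delta(x)^{-N/2}\qquad\text{for }|z|\le\tfrac18 .
\end{equation}

\subsection{The two constants theorem}
The following is \cite[Theorem 4.3.7]{Ra}, applied to $\log\|F\|$. The function $\vartheta$ is the harmonic measure of $J$ in $D_1\setminus J$.

\begin{lemma}\label{two}
Let $J\subset(-1,1)$ be a nondegenerate compact interval. There is a continuous function $\vartheta:D_1\to(0,1]$, equal to $1$ on $J$, with the following property. If $F$ is holomorphic on $D_1$ with values in a Banach space, $\|F\|\le M$ on $D_1$ and $\|F\|\le m\le M$ on $J$, then $\|F(z)\|\le m^{\vartheta(z)}M^{1-\vartheta(z)}$ on $D_1$.
\end{lemma}

\section{The limit and the derivative at $s=0$}\label{S3}

The definition of $a_g$ says that
\begin{equation}\label{cancel}
\int_{|y|\ge R}\frac{g(y)-a_g(s)}{|y|^{N+2s}}\,dy=0 .
\end{equation}
This allows us to remove the tail of the mean value kernel. For $x\in\Omega$, let
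\[
q_s^x(y)=p_s^x(y)-\gamma_sr_x^{2s}\frac{1_{\{|y|\ge R\}}}{|y|^{N+2s}},\qquad
q^x(y)=c_N\Bigl(\frac{1_{\{|x-y|>r_x\}}}{|x-y|^N}-\frac{1_{\{|y|\ge R\}}}{|y|^N}\Bigr).
\]

\begin{lemma}\label{kernel}
We have $\|q_s^x\|_1\le Cs\,\ell(x)$ for $0<s\le\frac12$. Moreover, $\|s^{-1}q_s^x-q^x\|_1\to0$ as $s\to0^+$, locally uniformly in $x\in\Omega$.
\end{lemma}

\begin{proof}
Since $(t^2-1)^{-s}\le1+(t^2-1)^{-1/2}$ for $t>1$, we have
\[
\int_{B_R}|q_s^x|\le Cs\int_1^{2R/r_x}(t^2-1)^{-s}\,\frac{dt}t\le Cs\,\ell(x).
\]
Let $|y|\ge R$. Then $|x-y|\ge|y|/2\ge2r_x$. The ratios $|x-y|/|y|$ and $(|x-y|^2-r_x^2)/|y|^2$ lie in $[\frac3{16},\frac94]$ and differ from $1$ by at most $C/|y|$. Hence $|q_s^x(y)|\le Cs|y|^{-N-1}$, and the first claim follows.

For $\rho>R$, the same bound shows that the integral of $|s^{-1}q_s^x-q^x|$ outside $B_\rho$ is at most $C/\rho$. The integral over $B_\rho$ is at most
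\[
C\int_1^{2\rho/r_x}\Bigl|\frac{\gamma_s}s(t^2-1)^{-s}-c_N\Bigr|\frac{dt}t
+C\int_R^\rho\Bigl|\frac{\gamma_s}s\Bigl(\frac{r_x}t\Bigr)^{2s}-c_N\Bigr|\frac{dt}t .
\]
By dominated convergence this tends to $0$, uniformly for $r_x$ bounded away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $U_s=u_s-a_g(s)$. This family is bounded in $L^\infty(\R^N)$. By \eqref{mv} and \eqref{cancel}, $U_s(x)=\int q_s^xU_s$ for $x\in\Omega$. Lemma~\ref{kernel} gives \eqref{flat}, and so $U_s\to0$ in $L^1(\Omega)$ by dominated convergence.

For $f\in L^\infty(\Omega^c)$, let $\Lambda f(x)=\int_{\Omega^c}q^xf$. Then $|\Lambda f|\le C\ell\|f\|_{L^\infty(\Omega^c)}$, and
\[
\bigl|s^{-1}U_s(x)-\Lambda(g-a_g(s))(x)\bigr|\le C\|s^{-1}q_s^x-q^x\|_1+c_Nr_x^{-N}\|U_s\|_{L^1(\Omega)} .
\]
Thus the left side tends to $0$ locally uniformly. It is also bounded by $C\ell(x)$, so it tends to $0$ almost uniformly. In this sense,
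\begin{equation}\label{first}
u_s=a_g(s)+s\bigl(\Lambda(g-a_g(s))+o(1)\bigr).
\end{equation}

(i) By \eqref{flat}, both convergence at one point and almost uniform convergence are equivalent to $a_g(s)\to c$. Karamata's theorem \cite[Theorem 1.7.1]{BGT} states that, for bounded measurable $f\ge0$, we have $\eps\int_0^\infty e^{-\eps t}f(t)\,dt\to b$ as $\eps\to0^+$ if and only if $\frac1T\int_0^Tf\to b$ as $T\to\infty$. Adding a constant removes the sign condition. The claim follows with $f(t)=\tilde g(Re^t)$ and $\eps=2s$.

(ii) By \eqref{first}, we have almost uniformly
\[
\frac{u_s-c}s=2R^{2s}\int_R^\infty\frac{\tilde g(r)-c}{r^{1+2s}}\,dr+\Lambda(g-c)+o(1).
\]
This proves the equivalence. The limit is $L_g$ because, by dominated convergence,
\[
c_N\int_{\Omega^c}\frac{g(y)-c}{|x-y|^{N+\eps}}\,dy-2\int_R^\infty\frac{\tilde g(r)-c}{r^{1+\eps}}\,dr\to\Lambda(g-c)(x)\qquad\text{as }\eps\to0^+.\qedhere
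\]
\end{proof}

\section{Two representation formulas}\label{S4}

We first reduce the problem to square integrable data. Call $(w_s)_{0<s<1/8}$ a \emph{regular family} if it is bounded in $L^\infty(\R^N)$, each $w_s$ is $s$-harmonic in $\Omega$, and $s\mapsto1_{\Omega^c}w_s$ extends to a bounded holomorphic map $D_{1/8}\to L^2(\R^N)$.

\begin{proposition}\label{far}
Let $(u_s)$ be a solution family for $g$. Then
\begin{equation}\label{split}
u_s=a_g(s)(1-Y_s^1)+Y_s^g\qquad\text{in }\Omega,\quad 0<s<\tfrac18 .
\end{equation}
Here $Y_s^f=w_s^f+\Phi_s^f$ for the two labels $f=1$ and $f=g$, where $(w_s^f)$ is a regular family and $z\mapsto\Phi_z^f$ is a bounded holomorphic map $D_{1/8}\to C_b(\R^N)$. Moreover, $Y_s^f\to0$ pointwise and boundedly in $\Omega$.
\end{proposition}

\begin{proof}
For $|z|<\frac14$, define
\[
F_z^f(x)=c_{N,z}\,\zeta(x)\int_{|y|\ge R}f(y)\bigl(|x-y|^{-N-2z}-|y|^{-N-2z}\bigr)dy,\qquad
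\widehat{\Phi_z^f}=|\xi|^{-2z}\widehat{F_z^f}.
\]
For $|x|\le\frac34R$, the bracket and each of its $x$-derivatives are $O(|y|^{-N-1/2})$. Hence $F_z^f$ is supported in $B_R$ and is holomorphic in $z$ in every $C^m$ norm. The map $z\mapsto|\xi|^{-2z}(1+|\xi|)^{-N-1}$ is holomorphic from $D_{1/4}$ to $L^1\cap L^2$. Therefore $\Phi_z^f$ is holomorphic on $D_{1/4}$ with values in $L^2\cap C_b$. Since $c_{N,0}=0$, we have $\Phi_0^f=0$.

Let $U_s=u_s-a_g(s)$ and $\varphi\in C_c^\infty(\Omega)$. By $s$-harmonicity, Fubini's theorem and \eqref{cancel},
\[
\int_{B_R}U_s(-\Delta)^s\varphi
=c_{N,s}\int_\Omega\varphi(x)\int_{|y|\ge R}\frac{U_s(y)}{|x-y|^{N+2s}}\,dy\,dx
=\int_\Omega\bigl(F_s^g-a_g(s)F_s^1\bigr)\varphi .
\]
As $(-\Delta)^s\Phi_s^f=F_s^f$, the function $V_s=1_{B_R}U_s-\Phi_s^g+a_g(s)\Phi_s^1$ is $s$-harmonic in $\Omega$.

Let $w_s^1$ be a solution from Lemma~\ref{exist} with exterior datum $1_{B_R}-\Phi_s^1$. Put $w_s^g=V_s+a_g(s)w_s^1$, which has exterior datum $1_{B_R}g-\Phi_s^g$. Both families are regular, and \eqref{split} holds by construction. They are bounded in $L^2(\R^N)$, so the last claim follows from \eqref{mv} and \eqref{pL2}.
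\end{proof}

The next proposition is the core of the paper. The conjugation by complex powers is modeled on the device of Coifman, Rochberg and Weiss \cite{CRW} for commutators.

\begin{proposition}\label{key}
Let $0<\sigma<\frac12$ and $K\ge e$. Let $\phi:\R^N\to[0,1]$ satisfy
\begin{equation}\label{mult}
\phi f\in\tH^\sigma(\Omega)\quad\text{and}\quad[\phi f]_\sigma\le K[f]_\sigma\qquad\text{for all }f\in\cS .
\end{equation}
Put $\rho_*=\sigma/(16\log K)$. There is a holomorphic map $T:D_{\rho_*}\to\mathcal L(L^2(\R^N))$ with $\|T\|\le2$ such that
\[
u=T(s)\bigl[(1-\phi)u\bigr]
\]
whenever $0<s<\rho_*$ and $u\in L^2\cap L^\infty(\R^N)$ is $s$-harmonic in $\Omega$.
\end{proposition}

\begin{proof}
Let $\cS_0$ be the space of all $f$ with $\hat f\in C_c^\infty(\R^N\setminus\{0\})$. It is dense in $L^2$ and invariant under all complex powers of $-\Delta$. For $f_1,f_2\in\cS_0$, the function
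\[
b(z)=\int\phi\cdot(-\Delta)^zf_1\cdot(-\Delta)^{-z}f_2\,dx
\]
is entire and bounded on vertical strips. If $\operatorname{Re}z=0$, then $|b(z)|\le\|f_1\|_2\|f_2\|_2$. If $\operatorname{Re}z=\frac\sigma2$, then
\[
|b(z)|\le\|f_1\|_2\,[\phi(-\Delta)^{-z}f_2]_\sigma\le K\|f_1\|_2\|f_2\|_2 .
\]
By symmetry, the same bound holds if $\operatorname{Re}z=-\frac\sigma2$. The three lines theorem gives
\[
|b(z)|\le K^{2|\operatorname{Re}z|/\sigma}\|f_1\|_2\|f_2\|_2\qquad\text{for }|\operatorname{Re}z|\le\tfrac\sigma2 .
\]
Thus $b(z)=\int(\Pi(z)f_1)f_2$ for uniformly bounded operators $\Pi(z)$ on $L^2$. By density, $\Pi$ is weakly holomorphic in the open strip, hence holomorphic.

We have $\Pi(0)=\phi$ and $\|\Pi(z)\|\le e$ for $|z|<8\rho_*$. By the Schwarz lemma, $\|\Pi(z)-\phi\|\le(e+1)/8<\frac12$ on $D_{\rho_*}$. Hence
\[
T(z):=\bigl(I-\phi+\Pi(z)\bigr)^{-1}
\]
is holomorphic on $D_{\rho_*}$ and has norm at most $2$.

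It remains to show that $\Pi(s)u=0$. Let $f_2\in\cS_0$ and $v=\phi(-\Delta)^{-s}f_2\in\tH^\sigma(\Omega)$. Since $2s<\sigma$, the operator $(-\Delta)^s$ is bounded from $H^\sigma$ to $L^2$. The identity $\int(\Pi(s)f_1)f_2=\int f_1(-\Delta)^sv$ therefore extends from $f_1\in\cS_0$ to $f_1=u$. The right side then vanishes, because $v$ is an $H^\sigma$-limit of functions in $C_c^\infty(\Omega)$.
\end{proof}

\section{Expansions of higher order}\label{S5}

Condition \eqref{index} controls a Sobolev norm, while Proposition~\ref{key} needs a multiplier norm. The following lemma passes from one to the other. It uses the ground state identity, as in \cite{FLS}.

\begin{lemma}\label{resolvent}
Let $0<\sigma\le\frac14$ and $\lambda\ge1$, and let $\phi$ minimize $\lambda\|\chi-v\|_2^2+[v]_\sigma^2$ over $v\in\tH^\sigma(\Omega)$. Then $0\le\phi\le1$, and \eqref{mult} holds with $K=C\sqrt\lambda$, where $C\ge e$ is independent of $\sigma$ and $\lambda$.
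\end{lemma}

\begin{proof}
Truncating a minimizing sequence at $0$ and $1$ shows that $0\le\phi\le1$. The Euler--Lagrange equation is $\cE_\sigma(\phi,v)=\lambda\int_\Omega(1-\phi)v$ for $v\in\tH^\sigma(\Omega)$. It suffices to consider real $f\in\cS$. Then $\phi f$ and $\phi f^2$ belong to $\tH^\sigma(\Omega)$, and expanding the integrands gives
\[
[\phi f]_\sigma^2=\cE_\sigma(\phi,\phi f^2)+\frac{c_{N,\sigma}}2\iint\phi(x)\phi(y)\frac{(f(x)-f(y))^2}{|x-y|^{N+2\sigma}}\,dx\,dy
\le\lambda\|f\|_{L^2(\Omega)}^2+[f]_\sigma^2 .
\]
Finally, $\|f\|_{L^2(\Omega)}\le C[f]_\sigma$ by \eqref{sharp}.
\end{proof}

\begin{proposition}\label{regexp}
If $0<\beta<\beta(\Omega)$, then every regular family has a $\beta$-expansion in $L^2(\R^N)$.
\end{proposition}

\begin{proof}
Let $(w_s)$ be regular, and let $G_z$ be the holomorphic extension of $1_{\Omega^c}w_s$. Choose $\beta<\beta_1<\beta_2<\beta(\Omega)$, and take $\psi_s$ as in \eqref{index} with exponent $\beta_2$. For small $\rho>0$, apply Lemma~\ref{resolvent} with
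\[
\sigma=\rho^{\beta_1/\beta_2},\qquad\lambda=\sigma^{-2\beta_2}=\rho^{-2\beta_1}.
\]
Comparing the minimizer $\phi$ with $\psi_\sigma$, we get $\|\chi-\phi\|_2\le C\rho^{\beta_1}$.

Since $\beta_1<\beta_2$ and $\log K=O(|\log\rho|)$, we have $\rho<\sigma/(16\log K)$ for small $\rho$. With $T$ from Proposition~\ref{key}, the map $W_\rho(z)=T(z)G_z$ is therefore holomorphic on $D_\rho$ and bounded independently of $\rho$. For $0<s<\rho$,
\[
\|w_s-W_\rho(s)\|_2=\bigl\|T(s)[(\chi-\phi)w_s]\bigr\|_2\le C\rho^{\beta_1},
\]
with $C$ independent of $\rho$. Lemma~\ref{approx} now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) By Proposition~\ref{regexp}, the functions $Y_s^1$ and $Y_s^g$ in \eqref{split} have $\beta$-expansions in $L^2(\Omega)$. So if $a_g$ has one, then so does $u_s$. The converse follows from
\[
a_g(s)=\int_\Omega(u_s-Y_s^g)\Big/\int_\Omega(1-Y_s^1),
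\]
since the denominator tends to $|\Omega|>0$.

(ii) Let $g=\zeta$ and $u_s=\zeta-E_s\zeta$. Then $a_g\equiv0$, and $E_s\zeta=\chi(1-u_s)\to\chi$ in $L^2$ by \eqref{flat}. Suppose that $u_s$ has a $\beta$-expansion in $L^2(\Omega)$. Then $E_s\zeta=P(s)+O(s^\beta)$ in $L^2(\R^N)$, where $P$ is a polynomial of some degree $k$ with $P(0)=\chi$. The differences of order $k+1$ of $P$ vanish, so
\[
\psi_s:=\sum_{j=1}^{k+1}(-1)^{j-1}\binom{k+1}jE_{js}\zeta=\chi+O(s^\beta)\qquad\text{in }L^2(\R^N).
\]
We have $E_{js}\zeta\in\tH^{js}(\Omega)\subset\tH^s(\Omega)$ and $\|E_{js}\zeta\|_{H^s}\le\|E_{js}\zeta\|_2+[\zeta]_{js}\le C$. Approximating $\psi_s$ in $H^s$ by test functions, we obtain \eqref{index}. Hence $\beta\le\beta(\Omega)$, a contradiction.

(iii) Let $(w_s)$ be a regular family and let $m>k$ be an integer. In \eqref{mv}, insert the $m$-expansion of $w_s$ in $L^2(\R^N)$ and the Taylor expansion of $p_s^x$. By \eqref{pL2} and Cauchy's estimates, there are functions $b_j$, independent of $m$, with
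\[
\Bigl|w_s(x)-\sum_{j<m}s^jb_j(x)\Bigr|\le Cs^m\delta(x)^{-N/2}\le C(s/t)^m\qquad\text{for }0<s<\tfrac1{16},
\]
where $t=\frac1{16}(\delta(x)/R)^{N/(2m)}$. Since $|w_s|\le C$, the polynomial is bounded by a constant on $(0,t)$. All norms on polynomials of degree less than $m$ are equivalent, so $|b_j(x)|\le Ct^{-j}$ for $j<m$. It follows that
\[
\Bigl|w_s(x)-\sum_{j\le k}s^jb_j(x)\Bigr|\le C(s/t)^{k+1}.
\]
Indeed, for $s\le t$ we use the expansion above, and for $s>t$ we bound each term on the left separately.

Given $\eps>0$, choose $m$ with $N(k+1)\le2m\eps$. We conclude that $w_s$ has a $(k+1)$-expansion in the norm $\|\delta^\eps\cdot\|_{L^\infty(\Omega)}$. The same then holds for $Y_s^1$ and $Y_s^g$. If $a_g$ is a polynomial plus $o(s^k)$, the asserted expansion of $u_s$ follows from \eqref{split}. The converse follows from $Y_s^1(x)\to0$ and
\begin{equation}\label{quot}
a_g(s)=\frac{u_s(x)-Y_s^g(x)}{1-Y_s^1(x)} .\qedhere
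\end{equation}
\end{proof}

\begin{lemma}\label{geom}
Inequality \eqref{betalog} holds, with equality under \eqref{thick}.
\end{lemma}

\begin{proof}
Put $A_t=\{x\in\Omega:\delta(x)<t\}$. Suppose that $|\log\delta|^\alpha\in L^1(\Omega)$, and let $t=e^{-1/s}$. Choose $\psi_s\in C_c^\infty(\Omega)$ with $0\le\psi_s\le1$, $\psi_s=1$ on $\Omega\setminus A_t$ and $|\nabla\psi_s|\le C/t$. Then
\[
[\psi_s]_s\le\|\psi_s\|_2^{1-s}\|\nabla\psi_s\|_2^s\le C,\qquad\|\chi-\psi_s\|_2^2\le|A_t|\le Cs^\alpha .
\]
This proves \eqref{betalog}.

Now assume \eqref{thick}. For $y\in A_t$, we have
\begin{equation}\label{layer}
\int_{B_{2t}}|d_h\chi(y)|^2\,dh=|B_{2t}(y)\setminus\Omega|\ge\kappa t^N .
\end{equation}
If \eqref{index} holds with $\beta>0$, then $\|d_h\chi\|_2\le C(s^\beta+|h|^s)$ by \eqref{diff}. For large $M$, take $t=e^{-M}$ and $s=\beta M^{-1}\log M$, and integrate \eqref{layer} over $A_t$. We get $|A_{e^{-M}}|\le C(M^{-1}\log M)^{2\beta}$. Hence $|\log\delta|^\alpha\in L^1(\Omega)$ for all $0\le\alpha<2\beta$.
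\end{proof}

\section{Analyticity of the solution at $s=0$}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T3}]
\textbf{(b) implies (a).} By the closed graph theorem, multiplication by $\chi$ is bounded on $H^\sigma(\R^N)$. By \eqref{sharp}, $[\chi f]_\sigma=[\chi f^\sharp]_\sigma\le C[f]_\sigma$ for $f\in\cS$. So Proposition~\ref{key} applies with $\phi=\chi$. We let $\mathbb P(z)$ be the restriction of $T(z)$ to $L^2(\Omega^c)$.

\medskip\noindent
\textbf{(a) implies (c).} After decreasing $\rho$, we may assume that $\mathbb P$ is bounded. For $f\in C_c^\infty(\R^N)$, put $E(z)f=f-\mathbb P(z)(f|_{\Omega^c})$. Then $E(s)f=E_sf$ for $0<s<\rho$ by Lemma~\ref{exist}, and $E(0)f=\chi f$ by Theorem~\ref{T1}(i).

Fix $\eta\in C_c^\infty(\R^N)$ with $\eta=1$ on $B_2$, and let $f=\eta((\cdot-x)/r)$. Let $0<|h|\le r$. On $D_\rho$ we have $\|d_hE(z)f\|_2\le Cr^{N/2}$. For $s\in J:=[\frac\rho4,\frac\rho2]$, \eqref{diff} gives
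\[
\|d_hE(s)f\|_2\le2|h|^s[f]_s\le Cr^{N/2}(|h|/r)^{\rho/4}.
\]
By Lemma~\ref{two}, there are $C$ and $\mu\in(0,\frac\rho4]$, independent of $x$, $r$ and $h$, with
\begin{equation}\label{interp}
\|d_hE(z)f\|_2\le Cr^{N/2}(|h|/r)^\mu\qquad\text{for }|z|\le\tfrac34\rho .
\end{equation}
On $B_r(x)$ we have $|d_h(\chi f)|=1_{\Omega\triangle(\Omega+h)}$. Thus the case $z=0$ gives \eqref{morrey} with $\theta=2\mu$.

Next take $x=0$, $r=R$ and $0<\sigma<\mu$. By \eqref{interp} and \eqref{diff}, the map $z\mapsto E(z)f$ is bounded in $H^\sigma$ on $D_{3\rho/4}$. Being holomorphic in $L^2$, it is therefore holomorphic in $H^\sigma$. On $J$ it takes values in the closed subspace $\tH^\sigma(\Omega)$. By the identity theorem, $\chi=E(0)f\in\tH^\sigma(\Omega)$. Now \eqref{capZ} and Lemma~\ref{cap} give $\dim Z\le N-2\sigma$.

\medskip\noindent
\textbf{(c) implies (b).} We may assume that $\theta\le1$. Choose $0<\sigma<\frac\theta2$ with $\dim Z<N-2\sigma$. Write $f\in H^\sigma$ as $\sum_{m\ge0}f_m$, where $\hat f_0=1_{B_1}\hat f$ and $\hat f_m=1_{\{2^{m-1}\le|\xi|<2^m\}}\hat f$ for $m\ge1$.

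Fix $m$ and tile $\R^N$ with cubes $Q$ of side $r=2^{-m}$. The Sobolev embedding on each cube and Plancherel's theorem give
\[
\sum_Qr^N\sup_Q|f_m|^2\le C\sum_{|\nu|\le N}r^{2|\nu|}\|\partial^\nu f_m\|_2^2\le C\|f_m\|_2^2 .
\]
For $|h|\le r$, \eqref{morrey} therefore yields $\|f_m\,d_h\chi\|_2\le C(|h|/r)^{\theta/2}\|f_m\|_2$. Also $\|d_hf_m\|_2\le(|h|/r)\|f_m\|_2$. Since $d_h(\chi f_m)=\chi(\cdot-h)d_hf_m+f_m\,d_h\chi$, we obtain for all $h$
\[
\|d_h(\chi f_m)\|_2\le C\min\{1,2^m|h|\}^{\theta/2}\|f_m\|_2 .
\]
Consequently,
\[
2^{j\sigma}\sup_{|h|\le2^{-j}}\|d_h(\chi f)\|_2\le C\sum_{m\ge0}\tau_{j-m}\,2^{m\sigma}\|f_m\|_2,
\qquad\tau_n:=2^{n\sigma}\min\{1,2^{-n\theta/2}\}.
\]
The sequence $(\tau_n)_{n\in\mathbb Z}$ is summable. Young's inequality and \eqref{diff} show that $\|\chi f\|_{H^\sigma}\le C\|f\|_{H^\sigma}$.

In particular $\chi=\chi\zeta\in H^\sigma$, and so $\chi\in\tH^\sigma(\Omega)$ by \eqref{capZ} and the choice of $\sigma$. Hence $\chi f\in\tH^\sigma(\Omega)$ for $f\in\cS$, and by density for all $f\in H^\sigma$.

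\medskip\noindent
\textbf{Bounded data.} Assume (b), and let $(w_s)$ be a regular family. Proposition~\ref{key} with $\phi=\chi$ gives $w_s=T(s)[1_{\Omega^c}w_s]$ for small $s$. So $w_s$ extends to a bounded holomorphic map from some disc $D_\rho$ to $L^2(\R^N)$.

For $x\in\Omega$, the holomorphic function $z\mapsto\int p_z^xw_z$ extends $s\mapsto w_s(x)$. It is bounded by $C\delta(x)^{-N/2}$ on $D_\rho$ and by $C$ on $[0,\frac\rho2]$. We apply Lemma~\ref{two} with $J=[0,\frac12]$, for which $\vartheta(z)\to1$ as $z\to0$. It shows that, for each $\eps>0$, this function is bounded by $C\delta(x)^{-\eps}$ on a disc around $0$ independent of $x$. The same follows for $Y_z^1(x)$ and $Y_z^g(x)$.

If $a_g$ is analytic at $0$, then \eqref{split} and Cauchy's estimates give the asserted series. If $u_s(x)$ is analytic at $0$ for one $x$, then so is $a_g$, by \eqref{quot}.
\end{proof}

\section{Analyticity of the solution for $s>0$}\label{S7}

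Here we iterate \eqref{mv}, as in the walk-on-spheres method of Kyprianou, Osojnik and Shardlow \cite{KOS}, and we allow complex orders.

\begin{proof}[Proof of Theorem~\ref{T4}]
For $0<\operatorname{Re}z<1$ and $x\in\Omega$, put
\[
Q_zv(x)=\int_\Omega p_z^xv,\qquad m_z(x)=\int_{\Omega^c}p_z^xg .
\]
The map $z\mapsto p_z\in L^1$ is holomorphic, and the passage from $p_z$ to $p_z^x$ is a linear isometry of $L^1$. Hence $Q_z\in\mathcal L(L^\infty(\Omega))$ and $m_z\in L^\infty(\Omega)$ depend holomorphically on $z$.

Let $s\in(0,1)$, and let $\bar x\in\partial\Omega$ be a point nearest to $x$. For $y\in B_{r_x}(\bar x)$ we have $r_x<|x-y|<3r_x$, and thus $p_s^x(y)\ge\gamma_s8^{-s}(3r_x)^{-N}$. By \eqref{thick},
\[
\|Q_s\|\le1-\kappa\gamma_s8^{-s}3^{-N}<1 .
\]
By \eqref{mv}, every bounded solution satisfies $u_s=m_s+Q_su_s$ in $\Omega$. Therefore
\begin{equation}\label{neumann}
u_s=(I-Q_s)^{-1}m_s=\sum_{n\ge0}Q_s^nm_s\qquad\text{in }\Omega,
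\end{equation}
which proves uniqueness. Analyticity follows since $I-Q_z$ is invertible for $z$ near $s$.
\end{proof}

\section{Counterexamples}\label{S8}

\begin{proof}[Proof of Theorem~\ref{T5}]
For $n\ge2$, let $t_n=(\log n)^{-\alpha}$ with $\alpha>0$, or let $t_n=1/n$. Put
\[
\Omega=\bigcup_{n\ge1}(t_{2n+1},t_{2n})\times(0,1)^{N-1}.
\]
The lengths $l_n=t_n-t_{n+1}$ decrease, and $l_n\le Cl_{n+1}$. The corresponding slabs lie alternately in $\Omega$ and in $\Omega^c$, so \eqref{thick} holds. For small $t$, the measure of $A_t=\{x\in\Omega:\delta(x)<t\}$ is comparable to $\sum_n\min\{l_n,t\}$.

(i) Let $t_n=(\log n)^{-\alpha}$. For small $t$, the last sum lies between $t_{\lceil1/t\rceil}$ and $\sqrt t+t_{\lceil1/\sqrt t\rceil}$. Hence $|A_t|$ is comparable to $|\log t|^{-\alpha}$, and $\beta(\Omega)=\frac\alpha2$ by Lemma~\ref{geom}.

(ii) Let $t_n=1/n$. Then $|A_t|\le C\sqrt t$, so $\beta(\Omega)=\infty$. Let $x=(0,\frac12,\dots,\frac12)$ and let $r$ be small. The set $\Omega\cap B_r(x)$ has measure at least $r^N/C$ and is contained in $A_{r^2}$. Integrate \eqref{layer} with $t=r^2$ over this set. If \eqref{morrey} held, we would get $r^N\le Cr^{N+\theta}$, which fails as $r\to0$.

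(iii) Take the set from (i) with $\alpha=\frac12$, so that $\log\delta\notin L^1(\Omega)$. Let $g=1_{B_R\setminus\Omega}$, for which $c=0$. For $y\in\Omega$ and $t\ge2\delta(y)$, \eqref{thick} gives $|B_t(y)\setminus\Omega|\ge\kappa(t/2)^N$. Hence
\[
L_g(y)\ge Nc_N\int_0^{R/2}\frac{|B_t(y)\setminus\Omega|}{t^{N+1}}\,dt\ge\frac{|\log\delta(y)|}C-C .
\]
So $L_g$ is nonnegative and locally bounded, but not integrable in $\Omega$.

For each fixed $x\in\Omega$, the explicit form of $p_s^x$ gives $m_s(x)=sL_g(x)+O(s^2)$. By \eqref{neumann} we have $u_s\ge m_s\ge0$, and so $u_s(x)\ge m_s(x)+\int_\Omega p_s^xm_s$ by \eqref{mv}. Fatou's lemma now yields
\[
\liminf_{s\to0^+}\frac{u_s(x)-m_s(x)}{s^2}\ge c_N\int_{\Omega\setminus B_{r_x}(x)}\frac{L_g(y)}{|x-y|^N}\,dy=\infty .\qedhere
\]
\end{proof}

\appendix
\section{Approximation on shrinking discs}

The following lemma is proved by the telescoping argument of Bernstein's inverse theorems.

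\begin{lemma}\label{approx}
Let $X$ be a complex Banach space, let $0<\rho_0<1$ and $\beta_1>0$, and let $w:(0,\rho_0)\to X$. Suppose that for each $\rho\in(0,\rho_0]$ there is a holomorphic map $W_\rho:D_\rho\to X$ with
\[
\|W_\rho\|\le C\ \text{ on }D_\rho,\qquad\|w-W_\rho\|\le C\rho^{\beta_1}\ \text{ on }(0,\rho),
\]
where $C$ is independent of $\rho$. Then $w$ has a $\beta$-expansion for every $0<\beta<\beta_1$.
\end{lemma}

\begin{proof}
Increasing $\beta$, we may assume that $k<\beta<k+1$ for an integer $k\ge0$. Put $\rho_n=2^{-n}\rho_0$, $V_0=W_{\rho_0}$ and $V_n=W_{\rho_n}-W_{\rho_{n-1}}$ for $n\ge1$. Then $\|V_n\|\le C$ on $D_{\rho_n}$ and $\|V_n\|\le C\rho_n^{\beta_1}$ on $[0,\rho_n/2]$.

Take $J=[0,\frac12]$ in Lemma~\ref{two}, and choose $\eta\in(0,\frac12)$ with $\vartheta\ge\beta/\beta_1$ on $D_{2\eta}$. Then $\|V_n\|\le C\rho_n^\beta$ on $D_{2\eta\rho_n}$. By Cauchy's estimates, the Taylor coefficients $V_{n,j}$ of $V_n$ satisfy $\|V_{n,j}\|\le C\rho_n^{\beta-j}$ for $j\le k$, and
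\[
\Bigl\|V_n(s)-\sum_{j\le k}s^jV_{n,j}\Bigr\|\le C\rho_n^{\beta-k-1}s^{k+1}\qquad\text{for }0<s\le\eta\rho_n .
\]
In particular, the series $v_j=\sum_nV_{n,j}$ converge for $j\le k$. Let $\eta\rho_{m+1}<s\le\eta\rho_m$. Since $W_{\rho_m}=\sum_{n\le m}V_n$, we obtain
\[
\Bigl\|w(s)-\sum_{j\le k}s^jv_j\Bigr\|\le C\rho_m^{\beta_1}+C\sum_{n\le m}\rho_n^{\beta-k-1}s^{k+1}+C\sum_{n>m}\sum_{j\le k}\rho_n^{\beta-j}s^j\le Cs^\beta .\qedhere
\]
\end{proof}

\end{document}
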